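\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\occ}{\operatorname{occ}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Irredundant axiomatisability is $\Sigma^1_1$-complete]{Irredundant equational axiomatisability is $\Sigma^1_1$-complete for finite monoids and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
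\begin{abstract}
We prove that the finite monoids with an irredundant basis of equations form a $\Sigma^1_1$-complete set, and that the same holds for finite semigroups. In particular the property is undecidable, and some finite monoid has an irredundant basis but no recursively enumerable, or even hyperarithmetical, irredundant basis.
\end{abstract}
\maketitle

\section{Introduction}
A system of axioms is \emph{irredundant} if none of its members follows from the others. The equations of a finite algebra behave in exactly one of three ways: they have a finite basis, they have an infinite irredundant basis, or they have no irredundant basis at all. Each possibility occurs among finite semigroups. Perkins~\cite{Per} found the first finite semigroups without a finite basis. Examples without an irredundant basis are due to Mashevitzky~\cite{Mas} and Lee~\cite{L15}, among others, and examples with an infinite irredundant basis were found by Jackson~\cite{J05}; see Volkov's survey~\cite{V} for background and Lee~\cite{L16} for involution semigroups. Monoids resisted for longer, because letters can be deleted from a monoid identity, so that a long identity has very many short consequences. A finite nilpotent monoid with an infinite irredundant basis was eventually constructed by Jackson~\cite{J15}, and that example is the starting point of this article.

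Once all three possibilities are known to occur, one wants to tell them apart. The closest earlier results are the following.
\begin{itemize}
\item McKenzie~\cite{McK} answered a question of Tarski by proving that no algorithm recognises the finitely based finite algebras. A machine-verified proof of the corresponding statement for finite semigroups has recently been posted, as reported in~\cite[\S1]{J26}.
\item Popov~\cite{Pop} proved that no algorithm decides, from a recursive system of identities, whether the variety it defines inside a certain finitely based variety of monoids has an irredundant basis. The input there is an infinite axiom system rather than a finite algebra.
\end{itemize}
These results leave open the boundary between the second and third possibilities for finite algebras.

\begin{problem}\label{problem}
Can one recognise from its multiplication table whether a finite monoid, or a finite semigroup, has an irredundant basis? If it has one, must it have one that can be listed effectively?
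\end{problem}

We answer both questions negatively and find the exact complexity of the first. The finite monoids with an irredundant basis form a $\Sigma^1_1$-complete set, even if attention is restricted to nilpotent monoids (Theorem~\ref{thm:monoid}). The same holds for finite semigroups in the semigroup signature (Theorem~\ref{thm:semigroup}). In both signatures there are finite examples that have irredundant bases, none of which is hyperarithmetical (Corollary~\ref{cor:hyp}). We know of no earlier undecidability result for irredundant axiomatisability of finite algebras, in any signature.

The existence of a finite basis is an arithmetical property of a multiplication table. So the irredundant basis problem is strictly harder than Tarski's problem, and stays undecidable given an oracle for Tarski's problem, or indeed for every true sentence of arithmetic. In particular, the finite semigroups or monoids with an irredundant basis cannot be characterised by any condition that is built from decidable relations by quantifying over words, derivations and finite algebras.

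The proof attaches a finite monoid to each set of tiles. Certain identities of this monoid record tilings of finite triangles. We show that all but finitely many members of an irredundant basis are indispensable for deriving one of these identities, and that two different members can be indispensable only for tilings that agree where they overlap. An irredundant basis therefore determines a tiling of the whole quadrant, and a theorem of Harel applies. Two ingredients come from earlier work on nilpotent monoids: the laws of Jackson and Sapir~\cite{JS} that dispose of letters with many occurrences, and the device, used in~\cite{J15}, of permitting a small interchange of letters only when an arbitrarily long pattern of interlocking letters has a prescribed form.

\section{Preliminaries}

Words over a countably infinite alphabet $\sA$ are written in boldface, and $1$ is the empty word. We use the notation of~\cite{J15}. Thus $\occ(a,\bw)$ counts the occurrences of the letter $a$ in $\bw$, and ${}_ia$ is the $i$th of these from the left; we call $i$ the \emph{index} of this occurrence. A letter is \emph{linear} in $\bw$ if it occurs exactly once, and $\bw$ is \emph{$n$-limited} if no letter occurs more than $n$ times. For $Z\subseteq\sA$, the word $\bw[Z]$ is obtained by deleting all letters outside~$Z$. A \emph{nilpotent monoid} is a nilpotent semigroup with an identity element adjoined.

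We do not distinguish $\bu\approx\bv$ from $\bv\approx\bu$. An \emph{instance} of this identity is an identity $\bp(\bu\theta)\bq\approx\bp(\bv\theta)\bq$, where $\bp,\bq$ are possibly empty words and $\theta$ is a substitution. Substitutions may send letters to $1$ in the monoid signature, but not in the semigroup signature. By Birkhoff's completeness theorem~\cite[\S II.14]{BS}, an identity $\gamma$ follows from a set $\Gamma$ exactly when its two sides are joined by a finite chain of instances of members of $\Gamma$. We then write $\Gamma\vdash\gamma$.

\begin{lem}\label{lem:almost}
Let $\Gamma$ be a basis for a variety. If $\Gamma\setminus\{\gamma\}\vdash\gamma$ for only finitely many $\gamma\in\Gamma$, then the variety has an irredundant basis.
\end{lem}
\begin{proof}
Discard redundant members one at a time. Discarding a member never makes another one redundant, so the process stops.
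\end{proof}

\subsection{Recurring tilings}
A set of natural numbers is $\Sigma^1_1$ if it has the form $\{k\mid \exists X\subseteq\mathbb N\ P(X,k)\}$ with $P$ arithmetical, and is $\Pi^1_1$ if its complement is $\Sigma^1_1$. Completeness refers to computable many-one reductions. A $\Sigma^1_1$-complete set is not $\Pi^1_1$, so it is neither arithmetical nor hyperarithmetical. Finite algebras are coded by their tables.

A \emph{tiling system} $\cT=(T,R_h,R_v,t_0)$ consists of a finite set $T$ of tiles, two binary relations on $T$, and a tile $t_0$. A \emph{tiling} of $D\subseteq\mathbb N^2$ is a map $\tau\colon D\to T$ such that
\[
(\tau(i,j),\tau(i+1,j))\in R_h\quad\text{and}\quad(\tau(i,j),\tau(i,j+1))\in R_v
\]
whenever the two points concerned lie in $D$. A tiling of $\mathbb N^2$ is \emph{recurring} if $\tau(i,0)=t_0$ for infinitely many $i$.

\begin{thm}[Harel~\cite{H85,H86}]\label{thm:harel}
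The set of tiling systems that have a recurring tiling is $\Sigma^1_1$-complete.
\end{thm}

List $\mathbb N^2$ along its antidiagonals:
\begin{equation}\label{eq:list}
(0,0),\ (0,1),(1,0),\ (0,2),(1,1),(2,0),\ \dots
\end{equation}
Take a tiling of a triangle $\{(i,j)\mid i+j\le d\}$ that has $t_0$ at $(d,0)$, and write down its tiles in this order. We call the resulting sequence a \emph{label}. Two labels are \emph{comparable} if one is a prefix of the other. Clearly $\cT$ has a recurring tiling if and only if there is an infinite set of pairwise comparable labels.

\section{Finite monoids whose irredundant bases encode tilings}\label{sec:monoid}

Fix a tiling system $\cT$. We work in the monoid signature and proceed in three steps.
\begin{itemize}
\item[(A)] We define some rearrangements of words, called moves, and examine their behaviour under substitution.
\item[(B)] We show that the moves, with two further laws, axiomatise a finite nilpotent monoid $\bM_\cT$ that can be computed from $\cT$.
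\item[(C)] We show that $\bM_\cT$ has an irredundant basis exactly when $\cT$ has a recurring tiling.
\end{itemize}

A \emph{colour} is a tile together with a subset of the three flags \emph{initial}, \emph{floor} and \emph{final}. Number the colours $1,\dots,m$, and put $n=m+22$.

\subsection{Step A}
All words in this step are $n$-limited. A letter is \emph{full} if it occurs exactly $n$ times. For distinct full letters, write $a\lhd b$ if ${}_ia\,{}_ib$ is a factor for every $i\le n$. The full letters split into maximal chains $a_1\lhd\dots\lhd a_r$, and the word $a_1\cdots a_r$ given by such a chain is called a \emph{strand}. A strand behaves like a single full letter, so we denote strands by plain letters and write ${}_ix$ for the $i$th occurrence of a strand $x$. We often use the following test for maximality.
\begin{itemize}
\item[($*$)] If, for some $i$, the $i$th occurrence of a $\lhd$-chain is adjacent to no occurrence of index $i$, then the chain is a strand.
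\end{itemize}

Occurrences of index at least $10$ will store tilings, while those of index at most $9$ will be rearranged by moves. We begin with the storage.

The \emph{tape} of a strand $x$ is the factor strictly between ${}_{10}x$ and ${}_{11}x$. We say that $x$ is \emph{closed} if every occurrence in its tape is the twelfth occurrence of a full letter. The tape then has the form ${}_{12}a_1\cdots{}_{12}a_\ell$ for distinct strands $a_1,\dots,a_\ell$, and $\ell\ge0$ is its \emph{length}. The tapes of distinct closed strands are disjoint. A strand $a$ on the tape of $x$ is a \emph{cell of $x$ of colour $k$} if exactly $k$ occurrences of $x$ lie to the right of ${}_na$, where $1\le k\le m$. A cell has the flags of its colour, and $t(a)$ denotes the tile of its colour. For strands $a,b$ and $j\in\{1,2,3\}$, write
\[
a\to_j b\quad\text{if}\quad {}_{3j+12}b\text{ lies between }{}_{3j+10}a\text{ and }{}_{3j+11}a.
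\]

A strand $x$ is \emph{valid} if it is closed and the following hold for all cells $a,b$ of $x$.
\begin{itemize}
\item[(V1)] If $b\to_1a$, then $b$ immediately follows $a$ on the tape; in this case we write $b=a^+$. An initial cell is the leftmost strand on the tape, and a final cell is the rightmost.
\item[(V2)] If $a$ is initial, then $a$ is a floor cell and $a^+\to_2a$. If $a$ is final, then $a$ is a floor cell and $t(a)=t_0$.
\item[(V3)] Suppose that $a\to_2b$. Then $a$ is not a floor cell, $(t(b),t(a))\in R_v$ and $(t(b),t(a^+))\in R_h$. If $b$ is not a floor cell, then $a^+\to_2b^+$. If $b$ is a floor cell, then so is $a^+$, and $a^{++}\to_2b^+$.
\item[(V4)] The occurrence ${}_{21}a$ precedes ${}_{19}a^+$.
\end{itemize}
Here and below, an assertion involving $a^+$, $a^{++}$ or $b^+$ is required only if the cells it involves exist. No condition demands the existence of a cell.

A tape of length $\ell$ has $\ell+1$ gaps, including those at its ends. A gap is \emph{sealed} if it lies between cells $a$ and $a^+$, before an initial cell, or after a final cell. A valid strand is \emph{complete} if all gaps of its tape are sealed. Equivalently, its tape consists of cells $a_1,\dots,a_\ell$ with $\ell\geq1$, where $a_1$ is initial, $a_\ell$ is final, and $a_{k+1}=a_k^+$ for $k<\ell$.

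\begin{lem}\label{lem:label}
The tiles on the tape of a complete strand form a label. Every label arises in this way from a complete strand $x$ of a word that has a factor ${}_1x\,{}_4y\,{}_2x\,{}_3x$, with $y$ a strand.
\end{lem}
\begin{proof}
Place the $k$th cell at the $k$th point of the list~\eqref{eq:list}. We show by induction along the list that a cell at $(i,0)$ is a floor cell, and that a cell $a$ at $(i,j)$ with $j>0$ satisfies $a\to_2b$ for the cell $b$ at $(i,j-1)$, so is not a floor cell. Condition (V2) deals with the first two points. Suppose that $a\to_2b$, with $a$ at $(i,j)$ and $b$ at $(i,j-1)$. If $j>1$, then $b$ is not a floor cell, so $a^+\to_2b^+$, and these cells are at $(i+1,j-1)$ and $(i+1,j-2)$. If $j=1$, then $b$ is a floor cell. So the cell $a^+$ at $(i+1,0)$ is a floor cell, and $a^{++}\to_2b^+$, where these cells are at $(0,i+2)$ and $(0,i+1)$. This completes the induction. By (V2), the last cell is at a point $(d,0)$ and has tile $t_0$. Every vertically adjacent pair in the triangle is a pair $b,a$ as above, and every horizontally adjacent pair is a pair $b,a^+$. So (V3) shows that we have a tiling.

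Conversely, take a label of length $\ell$ and letters $a_1,\dots,a_\ell$. Assign to $a_k$ the colour that has the $k$th tile of the label, is initial exactly when $k=1$, is final exactly when $k=\ell$, and is floor exactly when the $k$th point has second coordinate $0$. Let $f_1(k)=k-1$ for $k>1$. Let $f_2(k)$ be the position in~\eqref{eq:list} of the point directly below the $k$th point, when there is one. Both are partial injections with $f_j(k)<k$. Let $\bp_j$ be the word $\prod_{k}a_ka_{f_j(k)}a_k$, with undefined letters omitted, followed by those $a_k$ for which $k$ is not a value of $f_j$. Let $\bq$ be obtained by inserting each $a_k$ once into $x^{n-11}$, so that the number of copies of $x$ to its right is its assigned colour. With products taken over $k=1,\dots,\ell$ in order, consider
\[
y^3\Big(\prod a_k^{11}\Big)\,xyxx\;x^7\Big(\prod a_k\Big)x\;\bp_1\bp_2\Big(\prod a_k^3\Big)\Big(\prod a_k^{n-22}\Big)\bq\,y^{n-4}.
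\]
Every letter is full and is a strand. The tape of $x$ is $a_1\cdots a_\ell$, with the assigned colours, and for $j=1,2$ we have $a_k\to_ja_i$ exactly when $i=f_j(k)$. Thus (V1)--(V4) hold and $x$ is complete.
\end{proof}

We may now speak of the label of a complete strand. Next we describe the factors that moves will rearrange.

A \emph{switch} is a factor
\[
{}_1x\,{}_4y\,{}_2x\,{}_3x\qquad\text{or}\qquad{}_1x\,{}_2x\,{}_4y\,{}_3x,
\]
where $x$ and $y$ are strands. We call $x$ the \emph{host} and $y$ its \emph{key}. The \emph{bit} of the host is $0$ in the first case and $1$ in the second.

For $s=(\alpha,\lambda,\alpha',\lambda')\in\{0,1\}^4$, put
\[
\bg(s)=c\cdot c^{1-\lambda}\,x\,c^{\lambda}\,y^{1-\alpha}\,x\,y^{\alpha}\,x\cdot c\cdot
c^{1-\lambda'}x'\,c^{\lambda'}(y')^{1-\alpha'}x'\,(y')^{\alpha'}x'\cdot c .
\]
A \emph{gate} is a factor $\bg(s)$ in which $c$ is a strand, each of $x,y,x',y'$ is a strand or is empty, and the displayed occurrences have indices $5,\dots,9$ for $c$, indices $1,2,3$ for $x$ and $x'$, and index $4$ for $y$ and $y'$. The \emph{hosts} of the gate are those of $x,x'$ that are nonempty. If $x$ and $y$ are both nonempty, then $x$ has key $y$ and bit $\alpha$; similarly for $x'$. In this case $x$ and $y$ form a switch when $\lambda=0$, whereas for $\lambda=1$ an occurrence of $c$ is in the way.

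A gate is \emph{valid} if $c$ is closed, its hosts are valid and, when there are two hosts, the following hold for all cells $a$ of $x$ and $b$ of $x'$.
\begin{itemize}
\item[(G1)] If $a$ and $b$ are initial, then $b\to_3a$.
\item[(G2)] If $b\to_3a$ and $t(a)=t(b)$, then neither cell is final, and $b^+\to_3a^+$.
\end{itemize}

\begin{lem}\label{lem:gate}
No valid gate has two complete hosts with comparable labels.
\end{lem}
\begin{proof}
Let the two tapes be $a_1a_2\cdots$ and $b_1b_2\cdots$. If the labels are comparable, then (G1) and (G2) give $b_k\to_3a_k$ up to the end of the shorter tape. There the tiles agree and one cell is final, contrary to (G2).
\end{proof}

Let
\[
Q=\{(0,0,0,1),\ (1,0,0,1),\ (0,1,0,0),\ (0,1,1,0),\ (1,1,1,1)\}.
\]
This set is closed under changing $\alpha$ when $\lambda=0$, and under changing $\alpha'$ when $\lambda'=0$. There are two kinds of \emph{move}.
\begin{itemize}
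\item A \emph{flip} changes the bit in a switch whose host is valid. Its only \emph{guard} is the host.
\item A \emph{jump} replaces a valid gate $\bg(s)$ by a different word $\bg(s')$, where $s,s'\in Q$. Its \emph{guards} are $c$ and the hosts.
\end{itemize}
The \emph{cost} of a move is the greatest length of the tape of a guard. A move that turns $\bu$ into $\bv$ will also be regarded as the identity $\bu\approx\bv$. We write $\bu\sim\bv$ if a sequence of moves, possibly empty, turns $\bu$ into $\bv$. Finally, a \emph{window} is either a gate or a switch that is not contained in a gate.

\begin{lem}\label{lem:invariance}
Distinct windows of a word are disjoint. Moves are reversible, and preserve strands, tapes, colours of cells, the relations $\to_j$, validity, and windows (as sets of occurrences).
\end{lem}
\begin{proof}
A gate begins with its only strand occurrence of index $5$, and is determined by this occurrence. So overlapping gates coincide. The same argument with index $1$ applies to switches. A switch has no occurrence of index $5$ or $9$, so if it meets a gate then it lies inside it, and is formed by one of its hosts and the corresponding key. This proves the first statement.

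A move permutes whole occurrences of strands, so it breaks no strand. It does not shift the first or last occurrence of the switch or gate concerned, and adjacent strand occurrences in a switch or gate have different indices. So it creates no factor ${}_ia\,{}_ib$, and no two strands merge. The move takes place within a factor all of whose occurrences have index at most $9$. Hence it does not affect tapes, colours, the relations $\to_j$ or validity. It follows that the reverse of a move is a move. A move takes each gate to a gate, and each switch outside the gates to a switch. As the same holds for its reverse, windows are preserved.
\end{proof}

In particular $\sim$ is an equivalence relation. The following feature of the definitions will be used twice.
\begin{itemize}
\item[($\dagger$)] A failure of one of (V1)--(V4), (G1), (G2) is witnessed by at most five strands on the tapes concerned. Whether given strands witness a failure depends only on the relative order of their occurrences and those of the strands that own these tapes.
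\end{itemize}

\begin{lem}\label{lem:substitution}
Let $\bu\approx\bv$ be a move, and let $\hat\bu\approx\hat\bv$ be an $n$-limited instance of it.
\begin{itemize}
\item[\textup{(i)}] The word $\hat\bu$ can be turned into $\hat\bv$ by moves whose costs are at most that of $\bu\approx\bv$.
\item[\textup{(ii)}] Suppose that $\hat\bu\approx\hat\bv$ is a flip with complete host $X$ and key $Y$. Then $\bu\approx\bv$ changes the bit of a complete host $x$ with the same label as $X$. If $y$ is the key of $x$, then $X\mapsto x$, $Y\mapsto y$ extends to a map that is bijective between the two tapes and preserves the order of all occurrences.
\end{itemize}
\end{lem}
\begin{proof}
Write $\hat\bu=\bp(\bu\theta)\bq$ and $\hat\bv=\bp(\bv\theta)\bq$. Let $a$ be a strand of $\bu$ with $a\theta\ne1$. As $\hat\bu$ is $n$-limited, each letter of $a\theta$ occurs once in each of the $n$ images of $a$ and nowhere else. So $a\theta$ is a factor of a strand of $\hat\bu$. For each strand $A$ of $\hat\bu$ that arises in this way, choose such an $a$ and call it $A\rho$. The map $\rho$ is injective, and ${}_iA$ precedes ${}_jB$ in $\hat\bu$ exactly when ${}_i(A\rho)$ precedes ${}_j(B\rho)$ in $\bu$.

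Suppose that $z$ is a closed strand of $\bu$ and that $z\theta$ is a strand of $\hat\bu$. The tape of $z\theta$ is the image of the tape of $z$. So $z\theta$ is closed, and $\rho$ embeds its tape in that of $z$. By ($\dagger$), any failure of a validity condition on such tapes is carried by $\rho$ to a failure in $\bu$.

Let the given move be a flip with host $x$ and key $y$. If $x\theta$ or $y\theta$ is empty, then $\hat\bu=\hat\bv$. Otherwise both are strands, by ($*$) applied to the images of ${}_2x$ and ${}_4y$. By the previous paragraph, $\hat\bu\approx\hat\bv$ is a flip of no greater cost.

Now let the move be a jump. If $c\theta\ne1$, apply ($*$) to the images of ${}_7c$, ${}_2x$, ${}_4y$, ${}_2x'$ and ${}_4y'$. It shows that the nonempty images of these five are strands. So the image of the gate is a valid gate, and $\hat\bu\approx\hat\bv$ is trivial or is a jump of no greater cost. If $c\theta=1$, then the argument for flips applies to the two halves of the gate separately, and at most two flips turn $\hat\bu$ into $\hat\bv$. This proves~(i).

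For (ii), note that ${}_2X$ and ${}_4Y$ change order. A move interchanges occurrences of indices $2$ and $4$ only when they belong to a host $x$ and its key $y$, and the bit of $x$ changes. So $x\theta$ and $y\theta$ meet $X$ and $Y$ respectively, for some such pair. We have seen that they are then strands, so $X=x\theta$ and $Y=y\theta$. The map $\rho$ sends the tape of $X$ to a sequence of cells $a,a^+,a^{++},\dots$ of $x$ with the same colours, beginning with an initial cell and ending with a final cell. By (V1), this is the whole tape of~$x$.
\end{proof}

\subsection{Step B}
Call a letter \emph{heavy} in an arbitrary word $\bw$ if it occurs more than $n$ times, and let $\bw^\circ$ be the result of deleting the heavy letters. Write $\bu\equiv\bv$ if $\bu$ and $\bv$ have the same heavy letters and $\bu^\circ\sim\bv^\circ$. Let
\[
\Lambda=\{\,x^{n+1}\approx x^{n+2},\quad z_0xz_1x\cdots z_nx\approx x^{n+1}z_0z_1\cdots z_n\,\},
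\]
and let $\cV$ be the monoid variety defined by $\Lambda$ together with all moves.

\begin{lem}\label{lem:theory}
The variety $\cV$ satisfies $\bu\approx\bv$ if and only if $\bu\equiv\bv$.
\end{lem}
\begin{proof}
If $h_1,\dots,h_r$ are the heavy letters of $\bw$, in any order, then $\Lambda\vdash\bw\approx h_1^{n+1}\cdots h_r^{n+1}\bw^\circ$. So $\bu\equiv\bv$ implies $\cV\models\bu\approx\bv$.

The equivalence relation $\equiv$ contains the defining identities of $\cV$, so for the converse it suffices to show that it is closed under taking instances. Let $\hat\bu\approx\hat\bv$ be an instance of a pair $\bu\equiv\bv$. We have $\min\{\occ(a,\bu),n+1\}=\min\{\occ(a,\bv),n+1\}$ for every letter $a$, so $\hat\bu$ and $\hat\bv$ have the same heavy letters. These include all letters in the images of the heavy letters of $\bu$. Hence $\hat\bu^\circ\approx\hat\bv^\circ$ is an $n$-limited instance of $\bu^\circ\approx\bv^\circ$. Now apply Lemma~\ref{lem:substitution}(i) to each move in a sequence leading from $\bu^\circ$ to $\bv^\circ$.
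\end{proof}

Thus a derivation in $\cV$ that starts at an $n$-limited word stays in its $\sim$-class. The reason that $\cV$ is finitely generated is that $\sim$ can be tested on boundedly many letters at a time. Put $K=(2n+1)^{14}$.

\begin{lem}\label{lem:local}
Let $\bu,\bv$ be $n$-limited words. If $\bu[Z]\sim\bv[Z]$ whenever $|Z|\le K$, then $\bu\sim\bv$.
\end{lem}
\begin{proof}
Each letter occurs equally often in $\bu$ and $\bv$. The relation $a\lhd b$ holds in a word $\bw$ exactly when it holds in $\bw[\{a,b,z\}]$ for every letter $z$. So, by Lemma~\ref{lem:invariance}, $\bu$ and $\bv$ have the same strands. Delete all but the first letter of each strand from both words. The hypothesis is preserved, and $\bu\approx\bv$ is an instance of the resulting identity. By Lemma~\ref{lem:substitution}(i), we may therefore assume that all strands are single letters.

For a set $Z$, let $\nu(Z)$ consist of $Z$ and all letters adjacent in $\bu$ to an occurrence of a letter of $Z$. Then $|\nu(Z)|\le(2n+1)|Z|$. If $b$ is full and $\nu(\{b\})\subseteq Z$, then the occurrences of $b$ have the same neighbours in $\bu[Z]$ as in $\bu$, so $b$ is a strand of $\bu[Z]$. Suppose that $Z\supseteq\nu^{13}(\{a\})$. Then every position within distance $12$ of an occurrence of $a$ survives in $\bu[Z]$, and every full letter at such a position remains a strand. A gate or switch consists of at most $13$ strand occurrences. Consequently \emph{the windows that contain an occurrence of $a$ are the same in $\bu$ and in $\bu[Z]$}.

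Suppose that ${}_ia$ and ${}_jb$ appear in opposite orders in $\bu$ and $\bv$, and take $Z=\nu^{13}(\{a\})\cup\{b\}$. As $\bu[Z]\sim\bv[Z]$, these occurrences lie in a common window of $\bu[Z]$, and hence of $\bu$. So $\bv$ is obtained from $\bu$ by rearranging each window internally.

Fix a window of $\bu$ and a letter $a$ occurring in it. Form a set $W$ as follows. For each host of the window that is not valid, include a letter showing that it is not closed, or else the witnesses to a failure given by ($\dagger$). If the window is a gate that has valid hosts but is not valid, include a letter showing that $c$ is not closed, or else the witnesses to a failure of (G1) or (G2). Then $|W|\le15$, so $Z=\nu^{13}(\{a\})\cup\nu(W)$ has at most $K$ elements. The chosen failures persist in $\bu[Z]$. So if this gate, or a host of this window, is valid in $\bu[Z]$, then it is valid in $\bu$.

Take a sequence of moves from $\bu[Z]$ to $\bv[Z]$. By Lemma~\ref{lem:invariance}, those moves that take place in our window can also be performed in $\bu$, and they give the window its arrangement in $\bv$. The same lemma allows us to do this for all windows in succession. Hence $\bu\sim\bv$.
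\end{proof}

Let $\bM_\cT$ consist of a zero and the $\sim$-classes of the $n$-limited words on $K$ fixed letters. Multiplication is concatenation, with the value zero when the result is not $n$-limited.

\begin{lem}\label{lem:finite}
The algebra $\bM_\cT$ is a finite nilpotent monoid, it can be computed from $\cT$, and it generates $\cV$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:theory}, $\bM_\cT$ is a Rees quotient of the free monoid of rank $K$ in $\cV$, so it lies in $\cV$. All words of length greater than $nK$ represent zero, and the moves that apply to a given word can be listed effectively. This gives the first two assertions.

Suppose that $\bM_\cT\models\bu\approx\bv$. For a generator $a$, the elements $1,a,\dots,a^n,0$ are distinct, so $\bu$ and $\bv$ have the same heavy letters. Given $Z$ with $|Z|\le K$, send the letters of $Z$ that are not heavy to distinct generators, and all other letters to $1$. This gives $\bu^\circ[Z]\sim\bv^\circ[Z]$. By Lemma~\ref{lem:local}, $\bu\equiv\bv$.
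\end{proof}

\subsection{Step C}
We first record that short identities cannot perform expensive moves.

\begin{lem}\label{lem:cost}
If an identity of $\cV$ involves at most $N$ letters, then the two sides of each of its $n$-limited instances are joined by moves of cost at most $N$.
\end{lem}
\begin{proof}
An $n$-limited instance of $\bu\approx\bv$ sends all heavy letters to $1$, so it is an instance of $\bu^\circ\approx\bv^\circ$. The moves joining $\bu^\circ$ to $\bv^\circ$ have cost at most $N$, as there are at most $N$ strands. Apply Lemma~\ref{lem:substitution}(i).
\end{proof}

Next we remove from a move everything that is irrelevant to it. The \emph{protected factors} of a move are the switch (for a flip) or the gate (for a jump), and the factor running from ${}_{10}z$ to ${}_{11}z$ inclusive, for each guard $z$. On both sides of the move, keep only those strands that have an occurrence in a protected factor, and replace each by a single letter. Then insert a new linear letter between every two consecutive occurrences that do not lie in a common protected factor, using the same letters on both sides. We call the result the \emph{generic form} of the move.

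By ($*$), applied with $i=n$, every full letter in the generic form is a strand. So the generic form is a move of the same kind and cost, in which complete hosts keep their labels. The original move is an instance of it. Any occurrence of a full letter that has index at most $9$ and lies outside the given switch or gate has only linear letters as neighbours. So that switch or gate is the only window. In particular, \emph{the two sides of a generic flip form an entire $\sim$-class}. Therefore, if a generic flip follows from a set of identities of $\cV$, then it is an instance of a single member of that set.

A \emph{tiling identity} is the generic form of a flip with a complete host. Its label is the label of that host. We identify tiling identities that differ only in the names of their letters.

\begin{lem}\label{lem:tilingid}
Each label belongs to at least one, and to only finitely many, tiling identities. No tiling identity is an instance of a different tiling identity.
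\end{lem}
\begin{proof}
Existence follows from Lemma~\ref{lem:label}. The full letters of a tiling identity are its host, its key and its cells, and the identity is determined by the order of their occurrences. This gives finiteness and, with Lemma~\ref{lem:substitution}(ii), the last statement.
\end{proof}

All the remaining moves behave quite differently.

\begin{lem}\label{lem:pad}
Every jump, and every flip whose host is not complete, is an instance of generic moves of the same kind and of arbitrarily large cost.
\end{lem}
\begin{proof}
For a flip, choose an unsealed gap in the tape of the host. For a jump, choose any gap in the tape of $c$. Take new letters $z_1,\dots,z_r$. On both sides of the move, insert $z_1\cdots z_r$ in the chosen gap, and add the prefix $z_1^{11}\cdots z_r^{11}$ and the suffix $z_1^{n-12}\cdots z_r^{n-12}$. The old strands remain strands, and each $z_i$ is a new strand on the chosen tape, which remains closed. The $z_i$ are not cells, since their last occurrences follow all old letters. For a flip, the host remains valid because the gap was not sealed. For a jump, the tapes of the hosts are unchanged and $c$ only needs to be closed. So we have a move of cost at least $r$, from which the original is recovered by deleting the $z_i$. Now take its generic form.
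\end{proof}

The word $y^3\,xyxx\,x^{n-3}y^{n-4}$ admits a flip whose host has an empty tape, and so is not complete. Hence there are generic flips of arbitrarily large cost, and Lemma~\ref{lem:cost} shows that $\cV$ has no finite basis.

The next lemma is the purpose of gates. From two incomparable labels it produces a word which only a long identity can change, and which cannot be changed without deriving one of the two tiling identities.

\begin{lem}\label{lem:conflict}
Let $\sigma,\sigma'$ be tiling identities with incomparable labels, and let $N\in\mathbb N$. There is an $n$-limited word $\bw$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] Some move applies to $\bw$, but no move of cost at most $N$ does.
\item[\textup{(ii)}] If $\bw'\sim\bw$ and $\bw'\neq\bw$, then $\sigma$ or $\sigma'$ is an instance of $\bw\approx\bw'$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\sigma$ and $\sigma'$, on disjoint alphabets, as
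\[
\bp\,xyxx\,\br\approx\bp\,xxyx\,\br\qquad\text{and}\qquad
\bp'\,x'y'x'x'\,\br'\approx\bp'\,x'x'y'x'\,\br'.
\]
Let the tapes of $x$ and $x'$ be $a_1a_2\cdots$ and $b_1b_2\cdots$, and let $k$ be least with $t(a_k)\ne t(b_k)$. By (V4), the occurrences of indices $19$, $20$ and $21$ of any cell precede those of the next cell. So we may write $\br=\br_1\cdots\br_{k+1}$ and $\br'=\br'_1\cdots\br'_{k+1}$, where for $j\le k$ the word $\br_j$ ends with ${}_{21}a_j$ and the word $\br'_j$ ends with ${}_{19}b_j$. None of these cuts falls inside a protected factor. Put
\[
\bs=\br'_1\br_1\,\br'_2\br_2\cdots\br'_{k+1}\br_{k+1}.
\]
Take new letters $c,z_0,\dots,z_N$, and for $s\in Q$ form the word
\[
z_0^{11}\cdots z_N^{11}\;c^4\,\bp\,\bp'\;\bg(s)\;c\,z_0\cdots z_N\,c^{n-10}\;\bs\;z_0^{n-12}\cdots z_N^{n-12}.
\]
Insert new linear letters as in a generic form, protecting $\bg(s)$ and the tapes of $c,x,x'$ with their bounding occurrences. Call the result $\bw(s)$.

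Every full letter of $\bw(s)$ is a strand, and the gate $\bg(s)$ is the only window. The strand $c$ is closed and has a tape of length $N+1$. The hosts $x,x'$ are still valid. By the choice of $\bs$, we have $b_i\to_3a_j$ exactly when $i=j\le k$. So (G1) holds. If moreover $t(a_j)=t(b_j)$, then $j<k$, so neither cell is final and $b_{j+1}\to_3a_{j+1}$. Thus (G2) holds and the gate is valid. Since flips preserve $Q$, the five words $\bw(s)$ form a $\sim$-class.

Let $\bw=\bw(1,1,1,1)$. This word has no switch, so the only moves that apply to it are jumps, and these have cost greater than $N$. This proves (i). Every other $s\in Q$ has $\alpha=0$ or $\alpha'=0$. In the first case, deleting from $\bw\approx\bw(s)$ all letters that are not in $\sigma$ leaves $\sigma$. In the second case we obtain $\sigma'$ in the same way.
\end{proof}

\begin{thm}\label{thm:monoid}
The monoid $\bM_\cT$ has an irredundant basis if and only if $\cT$ has a recurring tiling. The set of finite monoids with an irredundant basis is $\Sigma^1_1$-complete, and so is the set of finite nilpotent monoids with an irredundant basis.
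\end{thm}
\begin{proof}
The statement that a set $\Gamma$ is an irredundant basis for a given finite algebra is arithmetical in $\Gamma$. So both sets are $\Sigma^1_1$, and by Theorem~\ref{thm:harel} and Lemma~\ref{lem:finite} it suffices to prove the first assertion.

\smallskip
\noindent\textbf{From a tiling to a basis.}
Let $C$ be an infinite set of pairwise comparable labels. Let $\sigma_1,\sigma_2,\dots$ list, without repetition, the tiling identities with label in $C$. Call a host \emph{marked} if it is complete and its label is in $C$. Call a move \emph{neutral} if it changes the bit of no marked host, and list the neutral moves as $\mu_1,\mu_2,\dots$.

Every move follows from the $\sigma_k$ and $\mu_k$. Indeed, a flip that is not neutral is an instance of its generic form, which is some $\sigma_k$. Consider a jump from $\bg(s)$ to $\bg(s')$ that is not neutral. By Lemma~\ref{lem:gate}, exactly one host is marked. If this is $x$, we may suppose that $\alpha=0$ in $s$ and $\alpha=1$ in $s'$, and we replace the jump by the sequence
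\[
\bg(s),\quad\bg(0,0,0,1),\quad\bg(1,0,0,1),\quad\bg(s').
\]
The middle step is a flip, and each outer step is trivial or is a neutral jump. If the marked host is $x'$, we use $(0,1,0,0)$ and $(0,1,1,0)$ instead.

Write $\sigma_k$ and $\mu_k$ on disjoint alphabets, as $\bu\approx\bv$ and $\bu'\approx\bv'$, and let $\gamma_k$ be $\bu\bu'\approx\bv\bv'$. Because letters may be deleted, $\gamma_k$ is equivalent to $\{\sigma_k,\mu_k\}$. Hence $\Lambda\cup\{\gamma_1,\gamma_2,\dots\}$ is a basis for $\cV$. Suppose that $\gamma_k$ follows from the other members. Then the generic flip $\sigma_k$ is an instance of a single member of
\[
\Lambda\cup\{\sigma_j\mid j\ne k\}\cup\{\mu_j\mid j\ge1\}.
\]
But all $n$-limited instances of $\Lambda$ are trivial, the $\sigma_j$ are excluded by Lemma~\ref{lem:tilingid}, and the $\mu_j$ are excluded by Lemma~\ref{lem:substitution}(ii). So no $\gamma_k$ is redundant, and Lemma~\ref{lem:almost} gives an irredundant basis.

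\smallskip
\noindent\textbf{From a basis to a tiling.}
Let $\Gamma$ be any irredundant basis for $\cV$. It is infinite, since $\cV$ has no finite basis. Choose a finite $\Gamma_0\subseteq\Gamma$ from which $\Lambda$ follows.

\begin{claim}\label{claim1}
For each $\gamma\in\Gamma\setminus\Gamma_0$ there is a tiling identity $\sigma_\gamma$ that does not follow from $\Gamma\setminus\{\gamma\}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim1}]
Let $\Delta=\Gamma\setminus\{\gamma\}$, and let $N$ be the number of letters in $\gamma$. Assume that every tiling identity follows from $\Delta$. Then so does every flip with a complete host. By Lemma~\ref{lem:pad}, any other flip is an instance of a generic flip of cost greater than $N$. That generic flip is an instance of a member of $\Gamma$, and by Lemma~\ref{lem:cost} this member is not $\gamma$. So all flips follow from $\Delta$.

Any jump is an instance of a generic jump of cost greater than $N$. Take a derivation of the latter from $\Gamma$. All words in this derivation have the same gate as their only window, so every jump that applies to them has cost greater than $N$. By Lemma~\ref{lem:cost}, each step that uses $\gamma$ can be replaced by a sequence of flips. So all jumps follow from $\Delta$ as well. As $\Delta\vdash\Lambda$, the set $\Delta$ is a basis for $\cV$, contradicting irredundancy.
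\end{proof}

\begin{claim}\label{claim2}
If $\gamma,\delta\in\Gamma\setminus\Gamma_0$ are distinct, then $\sigma_\gamma$ and $\sigma_\delta$ are distinct and have comparable labels.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim2}]
The generic flip $\sigma_\gamma$ is an instance of a member of $\Gamma$, and by the choice of $\sigma_\gamma$ the only such member is $\gamma$. The same holds for $\delta$, so $\sigma_\gamma\ne\sigma_\delta$.

Assume that the labels are incomparable. Let $N$ bound the numbers of letters in $\gamma$ and $\delta$, and let $\bw$ be the word given by Lemma~\ref{lem:conflict} for $\sigma_\gamma$, $\sigma_\delta$ and $N$. Since a move applies to $\bw$ and $\Gamma$ is a basis, some $\varepsilon\in\Gamma$ has an instance $\bw\approx\bw'$ with $\bw'\ne\bw$. By Lemmas~\ref{lem:cost} and~\ref{lem:conflict}(i), $\varepsilon$ is neither $\gamma$ nor $\delta$. By Lemma~\ref{lem:conflict}(ii), one of $\sigma_\gamma,\sigma_\delta$ is an instance of $\varepsilon$. This contradicts the previous paragraph.
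\end{proof}

We now have infinitely many tiling identities with pairwise comparable labels. By Lemma~\ref{lem:tilingid}, infinitely many different labels occur among them. So $\cT$ has a recurring tiling.
\end{proof}

\section{The semigroup signature}

The monoid $\bM_\cT$ will not serve in the semigroup signature, where it always has an irredundant basis (compare~\cite{J05}). Indeed, an identity between $n$-limited words cannot then be derived with the help of a longer one, so these identities can be selected greedily in order of length. We restore the effect of deletion by surrounding every letter with an idempotent. We keep the notation of Section~\ref{sec:monoid}.

Letters of a nonempty word $\bw$ that are not heavy are called \emph{light}. The \emph{outline} of $\bw$ is obtained by replacing each maximal nonempty factor of heavy letters by a symbol $\star$. Consider the semigroup identities
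\[
\bp a\bq\approx\bp ab\bq\quad\text{and}\quad\bp a\bq\approx\bp ba\bq,
\]
where $a$ and $b$ are heavy letters of $\bp a\bq$, possibly equal. Each is an instance of one in which $\bp a\bq$ has length at most $4n+3$. To see this, keep $n+1$ occurrences of each of $a$ and $b$, including the displayed one, and replace the nonempty factors between them by new letters. So these identities are equivalent to a finite set $\Lambda^\sharp$.

Two words are equal modulo $\Lambda^\sharp$ if and only if they have the same heavy letters and the same outline. Necessity is clear. For sufficiency, corresponding maximal heavy factors $\br$ and $\br'$ of the two words can both be extended to $\br\br'$. In particular $\Lambda^\sharp\vdash e^{n+1}\approx e^{n+2}$. Note also that $\cV\models\Lambda^\sharp$.

For $\bu=a_1\cdots a_r$ and a new letter $e$, let $\bu^\sharp=e^{n+1}a_1e^{n+1}\cdots a_re^{n+1}$. If $\gamma$ is $\bu\approx\bv$, let $\gamma^\sharp$ be $\bu^\sharp\approx\bv^\sharp$. Let $\cV^\sharp$ be the semigroup variety defined by $\Lambda^\sharp$ and all $\gamma^\sharp$ with $\cV\models\gamma$. A semigroup $S$ satisfying $\Lambda^\sharp$ satisfies $\gamma^\sharp$ exactly when $\gamma$ holds in each of its \emph{local monoids} $fSf$, where $f$ is idempotent. If $S$ is itself a monoid and the sides of $\gamma$ are nonempty, this just says that $S\models\gamma$. In particular, the monoids in $\cV^\sharp$ are precisely the members of $\cV$.

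\begin{lem}\label{lem:transfer}
The semigroup variety $\cV^\sharp$ has an irredundant basis if and only if the monoid variety $\cV$ has one.
\end{lem}
\begin{proof}
Let $\Gamma$ be an irredundant basis for $\cV$, and choose a finite $\Gamma_0\subseteq\Gamma$ from which $\Lambda^\sharp$ follows. The set $\Lambda^\sharp\cup\{\gamma^\sharp\mid\gamma\in\Gamma\}$ is a basis for $\cV^\sharp$. For $\gamma\in\Gamma\setminus\Gamma_0$, a monoid that satisfies $\Gamma\setminus\{\gamma\}$ but not $\gamma$ shows that $\gamma^\sharp$ is not redundant. Apply Lemma~\ref{lem:almost}.

Conversely, let $\Gamma$ be an irredundant basis for $\cV^\sharp$, and choose a finite $\Gamma_0\subseteq\Gamma$ from which $\Lambda^\sharp$ follows in the semigroup signature. As a set of monoid identities, $\Gamma$ is a basis for $\cV$. For $\gamma\in\Gamma\setminus\Gamma_0$, some semigroup outside $\cV^\sharp$ satisfies $\Gamma\setminus\{\gamma\}$. As it satisfies $\Lambda^\sharp$, one of its local monoids lies outside $\cV$. This monoid satisfies $\Gamma\setminus\{\gamma\}$, so $\gamma$ is not redundant in the monoid signature. Apply Lemma~\ref{lem:almost} again.
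\end{proof}

It remains to show that $\cV^\sharp$ is finitely generated. If $\bw$ has outline $\bw_0\star\bw_1\star\dots\star\bw_k$, with $k\ge0$, call the possibly empty words $\bw_0,\bw_k$ its \emph{ends} and the nonempty words $\bw_1,\dots,\bw_{k-1}$ its \emph{blocks}. Regard each block as a single letter, equal blocks giving equal letters. The blocks then form an $n$-limited word $[\bw]$. A block is \emph{full} if it is a full letter of $[\bw]$.

\begin{lem}\label{lem:blocks}
We have $\cV^\sharp\models\bu\approx\bv$ if and only if $\bu$ and $\bv$ have the same heavy letters and the same ends, and $[\bu]\sim[\bv]$.
\end{lem}
\begin{proof}
The stated conditions define an equivalence relation that contains all instances of $\Lambda^\sharp$. Consider an instance of $\gamma^\sharp$, where $\cV\models\gamma$, given by a substitution $\theta$. By Lemma~\ref{lem:theory}, its two sides have the same heavy letters. These include the letters of the nonempty word $e\theta$, so the ends agree and no block meets an image of $e$. The two words of blocks therefore form an instance of $\gamma$, in which a letter $a$ is replaced by the sequence of maximal light factors of $a\theta$. By Lemma~\ref{lem:theory} they are related by $\sim$. This proves necessity.

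Conversely, suppose that the conditions hold. If there are no heavy letters, then $\bu=\bv$. Otherwise, in $[\bu]^\sharp\approx[\bv]^\sharp$ replace $e$ by the product of the heavy letters, write out the blocks, and attach the ends. The two resulting words are equal to $\bu$ and $\bv$ modulo $\Lambda^\sharp$.
\end{proof}

Put $L=(4n+1)K$, and let $\bS_\cT$ be the free semigroup of rank $L+1$ in $\cV^\sharp$. There are only finitely many outlines on $L+1$ letters, so Lemma~\ref{lem:blocks} shows that $\bS_\cT$ is finite and can be computed from $\cT$.

\begin{lem}\label{lem:generate}
The semigroup $\bS_\cT$ generates $\cV^\sharp$.
\end{lem}
\begin{proof}
We first restate Lemma~\ref{lem:blocks}. Each occurrence of a light letter has a left and a right \emph{neighbour} in the outline, which is a light occurrence ${}_jb$, the symbol $\star$, or nothing. Call two words \emph{matched} if they have the same heavy letters and the same light occurrences, and each light occurrence has the same neighbours in both. Matched words have the same ends and the same blocks, even as sequences of indexed occurrences. Let $\langle\bw\rangle$ be obtained from $[\bw]$ by giving each occurrence of a block that is not full its own name, namely the sequence of indexed occurrences of which it consists. Then
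\begin{equation}\label{eq:matched}
\cV^\sharp\models\bu\approx\bv\quad\Longleftrightarrow\quad\bu,\bv\text{ are matched and }\langle\bu\rangle\sim\langle\bv\rangle.
\end{equation}
From right to left, this holds because $[\bu]\approx[\bv]$ is an instance of $\langle\bu\rangle\approx\langle\bv\rangle$. For the other direction, note that a move leaves all letters that are not full in place, and remains a move if their occurrences are given distinct new names. Moreover the letters of a full block occur in no other block and in no end. So moves applied to $[\bu]$ preserve every block as a sequence of indexed occurrences.

Now suppose that $\bS_\cT\models\bu\approx\bv$. For a set $Z$ of letters, let $\bu_Z\approx\bv_Z$ be obtained by replacing every letter outside $Z$ by $e^{n+1}$, where $e$ is new. If $|Z|\le L$, this identity has at most $L+1$ letters and holds in $\bS_\cT$, so it holds in $\cV^\sharp$. Taking $|Z|=1$ shows that $\bu$ and $\bv$ have the same heavy letters and light occurrences. For a light letter $a$, let $Z_a$ consist of $a$ and the light letters adjacent to an occurrence of $a$ in $\bu$ or in $\bv$, so that $|Z_a|\le4n+1$. If $Z\supseteq Z_a$, then passing from $\bu,\bv$ to $\bu_Z,\bv_Z$ does not change the neighbours of any occurrence of $a$. Applying~\eqref{eq:matched} to $\bu_{Z_a}\approx\bv_{Z_a}$ for each $a$, we see that $\bu$ and $\bv$ are matched.

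By~\eqref{eq:matched} and Lemma~\ref{lem:local}, it remains to show that $\langle\bu\rangle[Y]\sim\langle\bv\rangle[Y]$ for every set $Y$ of at most $K$ letters of $\langle\bu\rangle$. Call a light letter \emph{regular} if it occurs $n$ times, always preceded in the outline by the same symbol and always followed by the same symbol. Reading a block from left to right shows that it is full exactly when all its letters are regular. From the block named by each member of $Y$ choose an occurrence of a letter $a$, taking $a$ not to be regular if the block is not full. Let $Z$ be the union of the corresponding sets $Z_a$, so that $|Z|\le L$.

Each chosen occurrence lies in a block of $\bu_Z$ which is a factor of the original block. If the original block is full, then so is the new one. If not, then the chosen letter is not regular in $\bu_Z$, so the new block is not full. We thus obtain an injection from $Y$ to the letters of $\langle\bu_Z\rangle$, with image $Y'$ say. As $\bu$ and $\bv$ are matched, it carries $\langle\bu\rangle[Y]$ to $\langle\bu_Z\rangle[Y']$ and $\langle\bv\rangle[Y]$ to $\langle\bv_Z\rangle[Y']$. We have $\langle\bu_Z\rangle\sim\langle\bv_Z\rangle$ by~\eqref{eq:matched}, and $\sim$ is preserved by deleting and renaming letters. Hence $\langle\bu\rangle[Y]\sim\langle\bv\rangle[Y]$.
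\end{proof}

\begin{thm}\label{thm:semigroup}
The set of finite semigroups with an irredundant basis of semigroup identities is $\Sigma^1_1$-complete.
\end{thm}
\begin{proof}
The set is $\Sigma^1_1$, as in Theorem~\ref{thm:monoid}. By that theorem and Lemmas~\ref{lem:transfer} and~\ref{lem:generate}, it contains $\bS_\cT$ exactly when $\cT$ has a recurring tiling. Apply Theorem~\ref{thm:harel}.
\end{proof}

Finally we answer the second question of Problem~\ref{problem}. The identities of a finite algebra form a decidable set, but selecting an irredundant basis from them can be far from effective.

\begin{cor}\label{cor:hyp}
There is a finite nilpotent monoid that has an irredundant basis of monoid identities but no hyperarithmetical one, and in particular no recursively enumerable one. There is a finite semigroup with the same property for semigroup identities.
\end{cor}
\begin{proof}
Kleene's theorem on restricted quantification~\cite[4D.3]{Mos} implies that, for $P$ arithmetical, the set of those $k$ for which $P(X,k)$ holds for some hyperarithmetical $X$ is $\Pi^1_1$. So the finite nilpotent monoids with a hyperarithmetical irredundant basis form a $\Pi^1_1$ set. It is contained in the set of those with an irredundant basis, which is not $\Pi^1_1$ by Theorem~\ref{thm:monoid}. Hence the inclusion is proper. For semigroups use Theorem~\ref{thm:semigroup}.
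\end{proof}

\end{document}
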